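\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator\dvol{dvol}
\DeclareMathOperator\Imag{Im}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bcp}{\mathbb{CP}}
\newcommand{\Cl}{T_{\mathrm{Cl}}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Embedded Lagrangian self-shrinking tori in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Clifford torus is expected to be the only embedded Lagrangian self-shrinking torus in $\bbC^2$. We answer three questions about such tori in $\bbC^n$: (1) Is the Clifford torus the only one when $n\geq 3$? (2) Is it at least the only one in its Hamiltonian isotopy class? (3) Which ones are invariant under an $(n-1)$-dimensional torus of unitary maps? The answer to (1) and (2) is negative for every $n\geq 3$, and the number of examples grows faster than any power of $n$. As for (3), there are exactly $n-1$ up to congruence.
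\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Context}
A submanifold $L\subset\bbC^n$ is a self-shrinker if its mean curvature vector $H$ and its position vector $z$ satisfy
\begin{equation}\label{eq:Shrinker}
H=-z^{\perp}.
\end{equation}
Such submanifolds contract homothetically under the mean curvature flow and model its Type I singularities. They are the critical points of the Gaussian volume
$$\mathcal F(L)=\int_L e^{-|z|^2/2}\dvol .$$
The simplest closed Lagrangian example is the Clifford torus
$$\Cl^n=\{|z_1|=\cdots=|z_n|=1\}.$$

In low dimensions, embeddedness tends to single out this example. Abresch and Langer \cite{AL} proved that the circle is the only embedded closed self-shrinking curve. Brendle \cite{Brendle} proved Lawson's conjecture that the Clifford torus is the only embedded minimal torus in $S^3$, and Luo, Ma and Yin \cite{LMY} have recently obtained the Lagrangian analogue in $\bcp^2$. For Lagrangian self-shrinkers the corresponding problem is the following.

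\begin{question}\label{q:Main}
Is every embedded Lagrangian self-shrinking $n$-torus in $\bbC^n$ congruent to $\Cl^n$?
\end{question}

Most of the work on this problem concerns $n=2$, where it is open. Castro and Lerma \cite{CL} gave several characterisations of $\Cl^2$ and noted that it is the only embedded member of the classical families of self-shrinking tori. Lee \cite{Lee} proved uniqueness under a reflection symmetry, and Evans, Lotay and Schulze \cite{ELS} proved local uniqueness. Lee and Yeon \cite{LY} showed that $\Cl^2$ has the least area among closed oriented Lagrangian self-shrinkers in $\bbC^2$. Further circle-invariant tori in $\bbC^2$, with self-intersections, are constructed in \cite{Family}. For $n\geq3$ the topological hypothesis in Question \ref{q:Main} is needed, because $\{e^{i\tau}y:\ \tau\in\bbR,\ y\in\bbR^n,\ |y|^2=n\}$ is an embedded Lagrangian self-shrinker which is not a torus.

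In this paper we settle Question \ref{q:Main} for every $n\geq 3$. We do so by finding all the embedded tori of cohomogeneity one under a unitary torus action. In action-angle coordinates these are governed by a single function, the Gaussian volume of the orbits of the standard torus $\bbT^n\subset U(n)$.

\subsection{Summary of main results}

We write $z_j=|z_j|e^{i\theta_j}$. Our first result answers Question \ref{q:Main} in the negative.

\begin{theorem}[Existence]\label{thm:Existence}
For every $k\geq3$ there is a smooth non-constant $2\pi$-periodic function $t_k>-1$ such that
$$L_k=\left\{z\in(\bbC^*)^k:\ |z_1|^2=\cdots=|z_k|^2=1+t_k(\theta_1+\cdots+\theta_k)\right\}$$
is an embedded Lagrangian self-shrinking torus in $\bbC^k$. It has the following properties.
\begin{enumerate}
\item[(a)] $L_k$ is Hamiltonian isotopic to $\Cl^k$.
\item[(b)] The induced metric on $L_k$ has restricted holonomy group $SO(k)$. In particular it is neither flat nor locally a Riemannian product.
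\item[(c)] $\mathcal F(L_k)>\mathcal F(\Cl^k)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The closest earlier work is that of Anciaux \cite{Anciaux}. He obtained Lagrangian self-shrinking immersions by multiplying a minimal Legendrian submanifold of $S^{2k-1}$ by a plane curve, and he proved the existence of closed profile curves. The torus $L_k$ is the image of one of these immersions, with the Harvey--Lawson torus \cite{HL} as the Legendrian factor, so the immersion itself is not new. The point of Theorem \ref{thm:Existence} is that one profile curve shares the $\bbZ_k$-symmetry of that Legendrian, which makes the immersion a $k$-fold covering of an \emph{embedded} torus. We have not found this in the literature.
\end{remark}

Our second result shows that there are no other examples with this much symmetry, whatever the weights of the action.

\begin{theorem}[Classification]\label{thm:Classification}
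Let $n\geq2$ and let $L\subset\bbC^n$ be an embedded Lagrangian self-shrinking torus which is invariant under an $(n-1)$-dimensional torus in $U(n)$. Then $L$ is a unitary image of exactly one of the $n-1$ tori
$$\Cl^n,\qquad L_k\times\Cl^{n-k}\quad(3\leq k\leq n).$$
\end{theorem}

Thus the Clifford torus is unique in this symmetry class precisely when $n=2$. Taking products gives many more examples with less symmetry. We denote by $\mathsf p(n)$ the number of partitions of $n$.

\begin{corollary}[Number of examples]\label{cor:Number}
For $n\geq2$, the Hamiltonian isotopy class of $\Cl^n$ contains at least
$$\mathsf p(n)-\mathsf p(n-2)=\exp\left((1+o(1))\,\pi\sqrt{2n/3}\right)$$
pairwise non-isometric embedded Lagrangian self-shrinking tori.
\end{corollary}

The classification also shows that the tori $L_k$ have no counterpart in projective space.

\begin{corollary}[Projective space]\label{cor:Projective}
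An embedded minimal Lagrangian torus in $\bcp^{n}$ which is invariant under an $(n-1)$-dimensional torus in $PU(n+1)$ is congruent to the Clifford torus $\{|z_0|=\cdots=|z_n|\}$.
\end{corollary}

The main tool in the proofs is a formula for the period of the reduced equation (Proposition \ref{prop:Period}). It compares the solutions with the great circles of a round sphere, and turns the question of embeddedness into pointwise inequalities for the orbital volume. Our results do not decide Question \ref{q:Main} for $n=2$ in the absence of symmetry.

\subsection{Organisation}
Section \ref{sec:Reduction} reduces equation \eqref{eq:Shrinker} to an ordinary differential equation and expresses embeddedness in terms of its period. In section \ref{sec:Period} we estimate this period for all weights. Section \ref{sec:Proofs} contains the proofs of the two theorems. In section \ref{sec:Consequences} we deduce the corollaries and state some questions which remain.

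\section{Invariant self-shrinkers in action-angle coordinates}\label{sec:Reduction}

\subsection{The reduced equation}
On $(\bbC^*)^n$ we use the coordinates $x_j=|z_j|^2$ and $\theta_j$. In these,
$$\omega=\frac12\sum_{j=1}^n dx_j\wedge d\theta_j,\qquad \lambda:=\langle Jz,\cdot\,\rangle=\sum_{j=1}^n x_j\,d\theta_j .$$
Let $\Omega=dz_1\wedge\cdots\wedge dz_n$. The Lagrangian angle $\beta$ of a Lagrangian submanifold $L$ is defined locally by $\Omega|_L=e^{i\beta}\dvol$, and $H=J\nabla\beta$ (see \cite{HL}). Since $J$ exchanges the tangent and normal spaces of $L$, equation \eqref{eq:Shrinker} is equivalent to
\begin{equation}\label{eq:Angle}
d\beta=\lambda|_L .
\end{equation}

Every $(n-1)$-dimensional torus in $U(n)$ is conjugate to
$$G_a=\{\theta\in\bbT^n:\ a\cdot\theta\equiv0 \bmod 2\pi\}$$
for a primitive vector $a\in\bbZ^n$. We are free to permute the entries of $a$ and to replace $a$ by $-a$. On the open interval
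$$I_a=\{t\in\bbR:\ 1+ta_j>0\text{ for all }j\}$$
we define
\begin{equation}\label{eq:sU}
s(t)=\frac12\sum_{j=1}^n a_j\log(1+ta_j),\qquad U(t)=\frac12\sum_{j=1}^nE(ta_j),\qquad\text{where } E(y)=y-\log(1+y).
\end{equation}
The map $s:I_a\to\bbR$ is an increasing diffeomorphism, and $dU=t\,ds$. Hence $U$ decreases to $U(0)=0$ and then increases. It tends to $+\infty$ at both ends of $I_a$. At a point with $x_j=1+ta_j$ for all $j$ we have
\begin{equation}\label{eq:Orbital_Volume}
|z_1\cdots z_n|\,e^{-|z|^2/2}=e^{-n/2}e^{-U(t)},
\end{equation}
so $e^{-U}$ is proportional to the Gaussian volume of the $\bbT^n$-orbit through that point.

Let $Z_a\subset(\bbC^*)^n$ be the set of all such points, and put $\vartheta=a\cdot\theta$. The map
$$(t,\vartheta):Z_a\to C_a:=I_a\times(\bbR/2\pi\bbZ)$$
is a principal $G_a$-bundle. We give the cylinder $C_a$ the complete flat metric $ds^2+d\vartheta^2$. For a curve $\gamma\subset C_a$ we denote its preimage in $Z_a$ by $L_\gamma$. If $\gamma$ is parametrised by arclength, we define an angle $\alpha$ along it by
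\begin{equation}\label{eq:Alpha}
\dot\vartheta=\cos\alpha,\qquad\dot s=\sin\alpha .
\end{equation}

\begin{proposition}[Reduction]\label{prop:Reduction}
Let $a\in\bbZ^n$ be primitive.
\begin{enumerate}
\item[(a)] For every embedded curve $\gamma\subset C_a$ the submanifold $L_\gamma$ is Lagrangian. It is a self-shrinker if and only if
\begin{equation}\label{eq:ODE}
\dot\alpha=-t\cos\alpha .
\end{equation}
In that case $e^{-U}\cos\alpha$ is constant along each component of $\gamma$.
\item[(b)] Let $L\subset\bbC^n$ be a closed embedded $G_a$-invariant Lagrangian self-shrinker. Then $L\cap(\bbC^*)^n=L_\gamma$ for a non-empty properly embedded curve $\gamma\subset C_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $\omega|_{Z_a}=\frac12dt\wedge d\vartheta$, so $L_\gamma$ is Lagrangian. Let $\xi^1,\dots,\xi^{n-1}$ be a basis of the lattice $a^\perp\cap\bbZ^n$. As $a$ is primitive, $\det(w,\xi^1,\dots,\xi^{n-1})=\pm a\cdot w$ for all $w\in\bbC^n$. The tangent space of $L_\gamma$ is spanned by the velocity $Y$ of a lift of $\gamma$ and by the vectors $X_{\xi^1},\dots,X_{\xi^{n-1}}$, where $X_\xi=\sum_j\xi_j\partial_{\theta_j}$. Now $\Omega=z_1\cdots z_n\,d\log z_1\wedge\cdots\wedge d\log z_n$, and $\sum_ja_j\,d\log z_j=ds+i\,d\vartheta$ on $Z_a$. Therefore
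\begin{equation}\label{eq:Omega}
\Omega(Y,X_{\xi^1},\dots,X_{\xi^{n-1}})=\pm i^{n-1}z_1\cdots z_n\,(\dot s+i\dot\vartheta)=\pm i^{n}z_1\cdots z_n\,e^{-i\alpha}.
\end{equation}
It follows that $d\beta=\sum_jd\theta_j-d\alpha$. On the other hand $\lambda|_{Z_a}=\sum_jd\theta_j+t\,d\vartheta$. So \eqref{eq:Angle} reads $d\alpha=-t\,d\vartheta$, which is \eqref{eq:ODE}. Since $\dot U=t\sin\alpha$, this equation implies that the derivative of $e^{-U}\cos\alpha$ vanishes.

(b) Let $\xi\in a^\perp$, so that $X_\xi$ is tangent to $L$. Its flow for time $\tau$ is an isometry of $L$ and multiplies $\Omega$ by $e^{i\tau\sum_j\xi_j}$. Hence $d\beta(X_\xi)=\sum_j\xi_j$. As $\lambda(X_\xi)=\sum_j\xi_jx_j$, equation \eqref{eq:Angle} gives $\sum_j\xi_j(x_j-1)=0$ on $L$. Thus $x-(1,\dots,1)$ is a multiple of $a$, that is, $L\cap(\bbC^*)^n\subset Z_a$. This intersection is dense in $L$, because a complex hyperplane contains no Lagrangian subspace. It is a properly embedded $G_a$-invariant hypersurface of $Z_a$, and we let $\gamma$ be its quotient.
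\end{proof}

\begin{remark}
The solutions of \eqref{eq:ODE} are the geodesics of the metric $e^{-2U}(ds^2+d\vartheta^2)$, and $e^{-U}\cos\alpha$ is their Clairaut integral. So Proposition \ref{prop:Reduction} is an instance of the Hsiang--Lawson reduction \cite{HsL}. For minimal Lagrangians in K\"ahler--Einstein manifolds, the reduction by an $(n-1)$-torus is due to Goldstein \cite{Goldstein}.
\end{remark}

\subsection{Periods and embeddedness}
The solutions with $\cos\alpha\equiv0$ are the lines $I_a\times\{\vartheta_0\}$, which we call \emph{meridians}. Any other solution can be oriented so that
$$e^{-U}\cos\alpha=e^{-h}$$
for a constant $h\geq0$, which we call its \emph{energy}. We may then take $\alpha\in(-\pi/2,\pi/2)$ and use $\vartheta\in\bbR$ as the parameter. The equations become
\begin{equation}\label{eq:System}
\frac{ds}{d\vartheta}=\tan\alpha,\qquad\frac{d\alpha}{d\vartheta}=-t .
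\end{equation}
This is the Hamiltonian system of the function $U-\log\cos\alpha$, which is proper and strictly convex in $(s,\alpha)$. The only solution of energy $0$ is $t\equiv0$, and it gives the Clifford torus. For each $h>0$ there is a unique solution of energy $h$ up to translation in $\vartheta$. It is periodic, and we denote its least period by $\Theta_a(h)$.

\begin{proposition}[Criterion for embeddedness]\label{prop:Embedded}
A solution of energy $h>0$ is contained in an embedded curve of $C_a$ if and only if $2\pi/\Theta_a(h)$ is an integer. In that case its preimage
\begin{equation}\label{eq:Graph}
\{z\in(\bbC^*)^n:\ x_j=1+a_j\,t(a\cdot\theta)\text{ for all }j\}
\end{equation}
is an embedded Lagrangian self-shrinking torus, Hamiltonian isotopic to $\Cl^n$.
\end{proposition}

\begin{proof}
The function $t(\vartheta+2\pi)-t(\vartheta)$ is periodic with mean zero, so it vanishes at some $\vartheta_0$. If the solution lies in an embedded curve, its tangent lines at $\vartheta_0$ and $\vartheta_0+2\pi$ agree. By uniqueness for \eqref{eq:System} the solution is then $2\pi$-periodic.

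Conversely, if it is $2\pi$-periodic, then it is a graph over $\bbR/2\pi\bbZ$, and the angles $\theta$ map \eqref{eq:Graph} diffeomorphically onto $\bbT^n$. Since $t=-d\alpha/d\vartheta$, the maps
$$(x,\theta)\mapsto\left(x+\tau\,t(a\cdot\theta)\,a,\ \theta\right)$$
form the local Hamiltonian flow of a constant multiple of the function $\alpha(a\cdot\theta)$. For $\tau\in[0,1]$ they move $\Cl^n$ to \eqref{eq:Graph}. This takes place inside a compact subset of $(\bbC^*)^n$, because $I_a$ is an interval containing $0$. Cutting off the Hamiltonian gives an isotopy of $\bbC^n$.
\end{proof}

\begin{example}[The weight $(1,-1,0,\dots,0)$]\label{ex:Root}
For this weight $t=\tanh s$ and $e^{U}=\cosh s$. On $Z_a$ we have $|z_1|^2+|z_2|^2=2$ and $|z_3|=\cdots=|z_n|=1$. By \eqref{eq:System}, the function $y=\sinh s$ satisfies
$$y''=\sinh s\,\tan^2\alpha-\frac{\sinh s}{\cos^2\alpha}=-y .$$
Hence $t/\sqrt{1-t^2}=c\sin(\vartheta-\vartheta_0)$ for some constants $c$ and $\vartheta_0$. In other words,
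$$|z_1|^2-|z_2|^2=2c\,\Imag\left(e^{-i\vartheta_0}z_1\bar z_2\right).$$
Along a meridian we have instead $\Imag(e^{-i\vartheta_0}z_1\bar z_2)=0$. In both cases a non-zero trace-free Hermitian form in $(z_1,z_2)$ vanishes on the preimage of the solution. Diagonalising this form, we see that the preimage is contained in a unitary image of $\Cl^n$.
\end{example}

\section{The period function}\label{sec:Period}

\subsection{Comparison with the round sphere}
For $v>0$ let $p(v)$ and $q(v)$ be the positive numbers with $U(p)=U(-q)=v$, and set
$$r_a(v)=\frac12\sqrt{1-e^{-2v}}\left(\frac1{p(v)}+\frac1{q(v)}\right).$$
In Example \ref{ex:Root} the metric $e^{-2U}(ds^2+d\vartheta^2)$ is that of the round sphere, and $r_a\equiv1$. In general the period is $2\pi$ times an average of $r_a$.

\begin{proposition}[Period formula]\label{prop:Period}
For every $h>0$,
\begin{equation}\label{eq:Period}
\Theta_a(h)=4\int_0^{\pi/2}r_a\left(\tfrac12\log\left(1+(e^{2h}-1)\sin^2\varphi\right)\right)d\varphi .
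\end{equation}
\end{proposition}

\begin{proof}
Along a solution of energy $h$ we have $\tan^2\alpha=e^{2(h-U)}-1$. On each side of $t=0$ we use $v=U$ as the variable, so that $ds=dv/t$. Then \eqref{eq:System} gives
\begin{equation}\label{eq:Period_Intermediate}
\Theta_a(h)=2\int_{\{U<h\}}\frac{ds}{\sqrt{e^{2(h-U)}-1}}=2\int_0^h\left(\frac1{p(v)}+\frac1{q(v)}\right)\frac{dv}{\sqrt{e^{2(h-v)}-1}} .
\end{equation}
Now substitute $e^{2v}-1=(e^{2h}-1)\sin^2\varphi$. We find
$$e^{2v}dv=(e^{2h}-1)\sin\varphi\cos\varphi\,d\varphi,\qquad\sqrt{e^{2(h-v)}-1}=e^{-v}\sqrt{e^{2h}-1}\,\cos\varphi .$$
Hence $dv/\sqrt{e^{2(h-v)}-1}=\sqrt{1-e^{-2v}}\,d\varphi$, and \eqref{eq:Period} follows.
\end{proof}

The function $E$ in \eqref{eq:sU} decreases on $(-1,0]$ and increases on $[0,\infty)$. For $u>0$ we define $P=P(u)>0$ and $Q=Q(u)\in(0,1)$ by $E(P)=E(-Q)=u$, and we set
$$A=\frac1P+\frac1Q,\qquad D=\frac1Q-\frac1P .$$
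We shall need the bounds
\begin{equation}\label{eq:D}
0<D<1 .
\end{equation}
The first says that $Q<P$, and holds because $E(-y)>E(y)$ for $0<y<1$. The second says that $Q>P/(1+P)$, or equivalently that $E(-P/(1+P))<E(P)$. Writing $1+P=e^y$, this is the inequality $y<\sinh y$.

Let $\one_k=(1,\dots,1,0,\dots,0)$ be the weight with $k$ entries equal to one. For this weight $2U=kE$. Writing $r_k$ and $\Theta_k$ for $r_{\one_k}$ and $\Theta_{\one_k}$, we get
\begin{equation}\label{eq:rk}
r_k(v)=\frac12\sqrt{1-e^{-2v}}\ A(2v/k).
\end{equation}
These functions do not depend on $n$.

\subsection{Lower bounds}

\begin{proposition}\label{prop:Lower}
Let $a\in\bbZ^n$ be primitive and let $h>0$.
\begin{enumerate}
\item[(a)] If $a$ has entries of both signs and is not a permutation of $(1,-1,0,\dots,0)$, then $\Theta_a(h)>2\pi$.
\item[(b)] If all the entries of $a$ are non-negative, then $\Theta_a(h)>\pi\max_ja_j$.
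\end{enumerate}
\end{proposition}

\begin{proof}
(a) One entry of $a$ is at least $1$ and another is at most $-1$. Hence $I_a\subset(-1,1)$, and for $t\neq0$
$$2U(t)\geq E(t)+E(-t)=-\log(1-t^2).$$
Equality requires these two entries to be $\pm1$ and all the others to vanish, which we have excluded. So $\sqrt{1-e^{-2v}}$ is larger than both $p(v)$ and $q(v)$. Thus $r_a>1$, and the claim follows from \eqref{eq:Period}.

(b) Let $m=\max_ja_j$. From $2U(t)\geq E(mt)$ we obtain $m\,p(v)\leq P(2v)$ and $m\,q(v)\leq Q(2v)$. Hence $r_a\geq m\,r_1$. By \eqref{eq:Period} it suffices to show that $r_1>1/2$, that is,
\begin{equation}\label{eq:r1}
\sqrt{1-e^{-u}}\,A(u)>1\qquad\text{for all }u>0 .
\end{equation}
Note that $e^{-u}=(1+P)e^{-P}$. If $P\leq1$, then
$$1-e^{-u}=P^2\int_0^1ye^{-Py}\,dy\geq\left(1-\frac2e\right)P^2>\frac{P^2}4 ,$$
while $A>2/P$ by \eqref{eq:D}. This gives \eqref{eq:r1}. If $P\geq1$, the exponential series yields
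$$(1+2P)e^P-(1+P)^3\geq P^2\left(-\frac12+\frac P6+\frac{3P^2}8\right)>0 .$$
The positivity of the left-hand side is equivalent to $1-e^{-u}>P^2/(1+P)^2$. Since $Q<1$ we also have $A>(1+P)/P$, and \eqref{eq:r1} follows again.
\end{proof}

\subsection{Monotonicity}
Apart from the weight of Example \ref{ex:Root}, Propositions \ref{prop:Embedded} and \ref{prop:Lower} leave only the weights $\one_k$.

\begin{proposition}\label{prop:Monotone}
For $k\geq2$ the function $\Theta_k$ is continuous and strictly decreasing, with
$$\lim_{h\to0}\Theta_k(h)=\pi\sqrt{2k},\qquad\lim_{h\to\infty}\Theta_k(h)=\pi .$$
Moreover $\pi<\Theta_1(h)<\Theta_2(h)<2\pi$ for all $h>0$.
\end{proposition}

\begin{proof}
The main step is the inequality
\begin{equation}\label{eq:Key}
-\frac{A'(u)}{A(u)}>\frac1{e^{2u}-1}\qquad\text{for all }u>0 .
\end{equation}
We have $P'=(1+P)/P$ and $Q'=(1-Q)/Q$. Hence $-A'=P^{-3}+Q^{-3}+P^{-2}-Q^{-2}$, and dividing by $A$ gives
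\begin{equation}\label{eq:Log_Derivative}
-\frac{A'}{A}=\frac1{PQ}-D(1-D).
\end{equation}

Suppose first that $u\leq1$. By \eqref{eq:D},
$$(PQ)'=\frac QP+\frac PQ-(P-Q)=2-(P-Q)(1-D)<2 ,$$
so $PQ<2u$. Since $D(1-D)\leq1/4$ and $(1-u/2)(1+u)\geq1$, equation \eqref{eq:Log_Derivative} gives
$$-\frac{A'}{A}>\frac{1-u/2}{2u}\geq\frac1{2u+2u^2}>\frac1{e^{2u}-1}.$$

Suppose now that $u\geq1$. Then $P>2$, because $E(2)=2-\log3<1$. From $Q<1$ we get $1-D<1/P$, and so
$$-\frac{A'}{A}>\frac1{PQ}-\frac DP=\frac1{P^2}.$$
It remains to see that $1+P^2\leq e^{2u}$, that is, $2E(P)-\log(1+P^2)\geq0$. At $P=2$ this function equals $4-\log45>0$. Its derivative $2P/(1+P)-2P/(1+P^2)$ is positive for $P>1$. This proves \eqref{eq:Key}.

Let $k\geq2$ and put $u=2v/k$. For fixed $u$ the quantity $k/(e^{ku}-1)$ is decreasing in $k$. So \eqref{eq:rk} and \eqref{eq:Key} give
$$\frac k2\,\frac{r_k'(v)}{r_k(v)}=\frac{k/2}{e^{ku}-1}+\frac{A'(u)}{A(u)}\leq\frac1{e^{2u}-1}+\frac{A'(u)}{A(u)}<0 .$$
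As $u\to0$ both $P$ and $Q$ are asymptotic to $\sqrt{2u}$, and as $u\to\infty$ we have $A\to1$. Thus $r_k$ decreases strictly from $\sqrt{k/2}$ to $1/2$. For each $\varphi\in(0,\pi/2]$, the argument of $r_k$ in \eqref{eq:Period} increases strictly from $0$ to $\infty$ with $h$. So $\Theta_k$ is strictly decreasing, and dominated convergence gives its continuity and its limits.

In particular $\Theta_2<2\pi$. Since $A$ is strictly decreasing, $r_1<r_2$ and hence $\Theta_1<\Theta_2$. Finally, $\Theta_1>\pi$ by Proposition \ref{prop:Lower}(b).
\end{proof}

\begin{remark}
For the weights $\one_k$, equation \eqref{eq:ODE} is that of Abresch and Langer \cite{AL} when $k=1$, and is equivalent to that of Anciaux \cite{Anciaux} in general. The limiting values of the period go back to these papers. Written for the plane curve traced by $z_1\cdots z_k$, the equation becomes the planar isotropic dual Minkowski problem with exponent $2/k$. The period functions of such problems are studied by Li and Wan \cite{LW}, and Proposition \ref{prop:Monotone} overlaps with their analysis. The proof above uses none of these results. The borderline value $\Theta_2(0^+)=2\pi$ corresponds to the non-integrable infinitesimal deformations of $\Cl^2$ found in \cite{ELS}.
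\end{remark}

\section{Existence and classification of embedded tori}\label{sec:Proofs}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:Existence}]
For $k\geq3$ we have $\pi\sqrt{2k}>2\pi$. By Proposition \ref{prop:Monotone} there is a unique $h_k>0$ with $\Theta_k(h_k)=2\pi$. Let $t_k$ be a solution of \eqref{eq:System} with this energy, for $n=k$ and $a=\one_k$. Proposition \ref{prop:Embedded} shows that $L_k$ is an embedded Lagrangian self-shrinking torus, and it gives (a).

To prove (b), parametrise $L_k$ locally by
$$(\vartheta,\eta)\mapsto f(\vartheta)\,e^{i\vartheta/k}\left(e^{i\eta_1},\dots,e^{i\eta_k}\right),\qquad f=\sqrt{1+t_k},\quad\eta_1+\cdots+\eta_k=0 .$$
The derivative in $\vartheta$ is a complex multiple of $z$, while the derivatives in $\eta$ are Hermitian orthogonal to $z$. So the induced metric is a warped product $d\rho^2+f^2|d\eta|^2$, where $\rho$ is arclength along the $\vartheta$-curves. At a maximum of $t_k$ we have $\alpha=0$ and $d^2s/d\vartheta^2=-t_k<0$ by \eqref{eq:System}. Hence $f_{\rho\rho}\neq0$ there. For a unit vector $e$ orthogonal to $\partial_\rho$, the curvature endomorphism $R(\partial_\rho,e)$ of a warped product is $\pm(f_{\rho\rho}/f)\,\partial_\rho\wedge e$. These endomorphisms belong to the holonomy algebra, and at our point they generate $\mathfrak{so}(k)$.

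To prove (c), let $\gamma\subset C_a$ be the graph of $t_k$ and let $d\sigma$ be its flat arclength element. By \eqref{eq:Orbital_Volume} and \eqref{eq:Omega},
$$\frac{\mathcal F(L_k)}{\mathcal F(\Cl^k)}=\frac1{2\pi}\int_\gamma e^{-U}d\sigma .$$
For $0<c\leq1$ put
$$S(c)=2\int_{\{e^{-U}>c\}}\sqrt{e^{-2U}-c^2}\,ds .$$
Then $S(1)=0$, and $S'(c)=-\Theta_k(-\log c)$ by \eqref{eq:Period_Intermediate}. Let $c_k=e^{-h_k}$. Along $\gamma$ we have $d\sigma=\cos\alpha\,d\vartheta+\sin\alpha\,ds$ and $e^{-U}\cos\alpha=c_k$. Therefore
$$\int_\gamma e^{-U}d\sigma=2\pi c_k+S(c_k)=2\pi c_k+\int_{c_k}^1\Theta_k(-\log c)\,dc .$$
This is larger than $2\pi$, because $\Theta_k>2\pi$ on $(0,h_k)$.
\end{proof}

\subsection{Classification}
An invariant torus could a priori meet the coordinate hyperplanes, where action-angle coordinates break down. To handle this we use a special case of a theorem of Conner and Montgomery \cite{CM}, and we include a short proof.

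\begin{proposition}\label{prop:Free}
Let $L\subset\bbC^n$ be an embedded $G_a$-invariant Lagrangian torus. Then $G_a$ acts freely on $L$.
\end{proposition}

\begin{proof}
Otherwise some $g\in G_a$ of prime order $m$ fixes a point $y_0\in L$. Since $L$ meets $(\bbC^*)^n$, the map $g$ is a non-trivial isometry of $L$. Its fixed set is therefore a finite union of submanifolds of positive codimension. As $G_a$ is connected, $g$ is homotopic to the identity, so it preserves the orientation and every harmonic $1$-form of $L$.

Integrating the harmonic $1$-forms from $y_0$ defines the Albanese map
$$\Phi:L\to H_1(L,\bbR)/H_1(L,\bbZ),$$
and $\Phi\circ g=\Phi$. Choose a regular value of $\Phi$ outside the image of the fixed set. Its preimage is a union of $g$-orbits of size $m$, and on each of them $\det d\Phi$ has constant sign. So $m$ divides $\deg\Phi$. But $\Phi$ is a map between $n$-tori which induces an isomorphism on $H^1(\,\cdot\,,\bbZ)$, and so $\deg\Phi=\pm1$. This is a contradiction.
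\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Classification}]
After a unitary change of coordinates, $L$ is invariant under some $G_a$. Let $\gamma_0$ be a component of the curve given by Proposition \ref{prop:Reduction}(b). It is properly embedded in the complete cylinder $C_a$, so it is the image of a solution of \eqref{eq:Alpha}--\eqref{eq:ODE} defined on all of $\bbR$.

Suppose first that $a$ is a permutation of $(1,-1,0,\dots,0)$. By Example \ref{ex:Root}, $L$ has an open subset in common with a unitary image of $\Cl^n$. Self-shrinkers are real analytic, being minimal for a real analytic metric, and both tori are closed and connected. Hence they coincide. From now on we exclude this weight.

We claim that $\gamma_0$ is not a meridian. If it were, the compactness of $L$ would force $I_a$ to be bounded, so that $a$ has entries of both signs. Let $m=\max_ja_j$. Letting $t\to-1/m$ along $\gamma_0$, we find a point of $L$ at which $z_j=0$ precisely for $j$ in $B=\{j:a_j=m\}$. The stabiliser of this point in $G_a$ is
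$$\Big\{\theta\in\bbT^n:\ \theta_j\equiv0\text{ for }j\notin B,\quad m\sum_{j\in B}\theta_j\equiv0\Big\}.$$
By Proposition \ref{prop:Free} it is trivial, so $m=1$ and $B$ has a single element. The other end of $I_a$ gives the same conclusion for $-a$. Thus $a$ is the excluded weight, which proves the claim.

So $\gamma_0$ has an energy $h\geq0$. If $h=0$, then $L$ contains $\Cl^n$ and hence equals it. If $h>0$, then $2\pi/\Theta_a(h)$ is an integer by Proposition \ref{prop:Embedded}, and $L$ is the torus \eqref{eq:Graph}. In particular $\Theta_a(h)\leq2\pi$. By Proposition \ref{prop:Lower}, up to sign and permutation $a=\one_k$ for some $k$, and $\Theta_k(h)>\pi$. Hence $\Theta_k(h)=2\pi$. Proposition \ref{prop:Monotone} now gives $k\geq3$ and $h=h_k$. So $t$ is a translate of $t_k$, and an element of $\bbT^n$ takes $L$ to $L_k\times\Cl^{n-k}$.

Finally, by Theorem \ref{thm:Existence}(b) the tori in the statement have pairwise non-isomorphic restricted holonomy groups. So no two of them are isometric.
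\end{proof}

\section{Consequences and further questions}\label{sec:Consequences}

\begin{proof}[Proof of Corollary \ref{cor:Number}]
Write $L_1=\Cl^1$. To a partition $n=k_1+\cdots+k_l$ with no part equal to $2$ we associate the product
$$L_{k_1}\times\cdots\times L_{k_l}\subset\bbC^n .$$
It is an embedded Lagrangian self-shrinking torus, and it is Hamiltonian isotopic to $\Cl^n$ by Theorem \ref{thm:Existence}(a). By Theorem \ref{thm:Existence}(b), its restricted holonomy representation is a sum of irreducible representations of dimensions $k_1,\dots,k_l$. So the induced metric determines the partition.

The number of partitions of $n$ with no part equal to $2$ is $N(n)=\mathsf p(n)-\mathsf p(n-2)$. Adding a part equal to $1$ shows that $N$ is non-decreasing. Since $\mathsf p(n)=N(n)+N(n-2)+\cdots$, we get $\mathsf p(n)/n\leq N(n)\leq\mathsf p(n)$. The growth rate now follows from the Hardy--Ramanujan asymptotic $\log\mathsf p(n)\sim\pi\sqrt{2n/3}$.
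\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Projective}]
Let $M\subset\bcp^n$ be such a torus, and let $L$ be its preimage under the Hopf map in the sphere of radius $\sqrt{n+1}$ in $\bbC^{n+1}$. Then $L$ is embedded and Lagrangian, and it is invariant under an $n$-dimensional torus in $U(n+1)$. The Hopf fibres are geodesics, so $L$ is minimal in the sphere and therefore satisfies \eqref{eq:Shrinker}.

The Hopf connection is flat over the Lagrangian $M$, and $H^2(M,\bbZ)$ has no torsion. So the circle bundle $L\to M$ is trivial and $L$ is a torus. We may thus apply Theorem \ref{thm:Classification}. On $L_k\times\Cl^{n+1-k}$ the function $|z|^2=n+1+kt_k$ is not constant. Hence $L$ is a unitary image of $\Cl^{n+1}$.
\end{proof}

All our examples are products of tori of cohomogeneity one, and they lie in a single Hamiltonian isotopy class. We do not know how much of this persists without symmetry.

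\begin{question}
Is every embedded Lagrangian self-shrinking torus in $\bbC^n$ Hamiltonian isotopic to $\Cl^n$? For fixed $n$, are there only finitely many up to congruence?
\end{question}

\begin{question}
Can the symmetry assumption in Corollary \ref{cor:Projective} be removed for $n\geq3$, as it can for $n=2$ by \cite{LMY}?
\end{question}

\end{document}
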